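\documentclass[reqno]{amsart}

\usepackage{amssymb}

\DeclareMathOperator{\Cur}{Cur}
\DeclareMathOperator{\Cend}{Cend}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tor}{tor}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\trdeg}{tr.deg}
\DeclareMathOperator{\ad}{ad}

\newcommand{\oo}[1]{\mathbin{{\circ}_{#1}}}
\newcommand{\fb}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}
\numberwithin{thm}{section}

\begin{document}

\title[Associative conformal algebras of subquadratic growth]
{Associative conformal algebras \\ of subquadratic growth}
\author{Claude}
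\date{Autonomous unpublished manuscript}

\keywords{conformal algebra, Gel'fand--Kirillov dimension, gap theorem,
polynomial identity}

\subjclass[2020]{16P90, 16R20, 16S99, 17B69}

\begin{abstract}
We prove that a finitely generated associative conformal algebra whose growth
function is less than $n(n+1)/2$ for a single $n$ has at most linear growth and
a nilpotent radical, and we describe the simple, primitive, prime and semiprime
algebras of this kind. The bound is attained by a simple algebra.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Conformal algebras were introduced by Kac \cite{K1} as an axiomatic form of the
singular part of the operator product expansion in conformal field theory. Such
an algebra is a module $C$ over $H=\Bbbk[D]$ with a sequence of bilinear
products $\oo{n}$, $n\ge 0$. Associative conformal algebras arise as algebras
of operators in representations of Lie conformal algebras.

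The simple and semisimple associative conformal algebras that are finitely
generated over $H$ are known \cite{DK,K2}. To measure larger algebras, Retakh
\cite{Re1} introduced the growth function $d_n$, the rank of the $H$-module
spanned by the products of at most $n$ generators, and the corresponding
Gel'fand--Kirillov dimension ($\GKdim$).

For ordinary finitely generated associative algebras, slow growth is governed
by two theorems. By Bergman \cite{Be}, growth slower than quadratic is at most
linear. By Small, Stafford and Warfield \cite{SSW,SW}, an algebra of linear
growth has a nilpotent radical, and its prime quotients are finite over their
centers.

In the conformal case, simple finitely generated algebras of linear growth do
exist, for example the left ideals $\Cend_{N,Q}$, $\det Q\ne 0$, of the algebra
$\Cend_N$ of conformal endomorphisms. That there are no others was shown by
Retakh \cite{Re1} for algebras with a unit, by Zelmanov \cite{Z} for algebras
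with an idempotent, and by Kolesnikov \cite{Ko1} in general. Prime and
semiprime algebras of linear growth were studied by Retakh \cite{Re2}, again in
the presence of a unit. This is a real restriction, since a torsion-free
finitely generated conformal algebra of linear growth need not embed into a
unital one \cite{Ko3}. As far as we know, neither Bergman's theorem nor the
structure theory of \cite{SSW} has been obtained for general associative
conformal algebras.

In this paper we remove the assumption of simplicity from the theorem of
\cite{Ko1}, and we replace linear growth by the weakest possible upper bound.
The full statement is Theorem~\ref{thm-main}. In brief, it reads as follows.

\smallskip
\noindent
{\bf Theorem.}
Let $C$ be a finitely generated associative conformal algebra such that
$d_n<n(n+1)/2$ for at least one $n$. Then $d_n=O(n)$, and the radical of $C$ is
nilpotent. If $C$ is simple or primitive, then $C\simeq\Cur M_N(\Bbbk)$ or
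$C\simeq\Cend_{N,Q}$. The remaining prime algebras are exactly the subalgebras
lying between the current algebras $\Cur J$ and $\Cur S$, where $S$ is a
finitely generated prime algebra of $\GKdim$~1 and $J$ is a non-zero ideal
of~$S$.
\smallskip

In particular, no associative conformal algebra has $\GKdim$ strictly between
1 and~2. The bound cannot be relaxed even for simple algebras:
Example~\ref{exmp-sharp} is simple and has $d_n=n(n+1)/2$ for all $n$. We also
show that the classification of simple finitely generated algebras holds with
no assumption on growth, provided that the ordinary algebra $C/DC$ satisfies a
polynomial identity (Theorem~\ref{thm-PI}).

Our tool is a finitely generated ordinary algebra assembled from finitely many
of the spaces $C/(D-\alpha)C$. As in \cite{Ko1}, we construct finite modules
and then apply the conformal Burnside theorem of \cite{Ko2}. The modules are
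obtained in a different way, and the main result of \cite{Ko1} is not used.

\section{Associative conformal algebras and their fibres}\label{sec2}

Throughout, $\Bbbk$ is an algebraically closed field of characteristic zero and
$H=\Bbbk[D]$. All algebras, ordinary or conformal, are associative and need not
have a unit. Sections \ref{subsec2.1}--\ref{subsec2.3} are valid over every
field of characteristic zero, and we will also use them over extensions
of~$\Bbbk$.

\subsection{Conformal algebras and modules}\label{subsec2.1}

\begin{defn}[\cite{K1}]
A {\em conformal algebra\/} is an $H$-module $C$ with bilinear products
$\oo{n}$, $n\ge0$, such that
$a_\lambda b=\sum_{n\ge0}\frac{\lambda^n}{n!}\,(a\oo{n}b)$ is a polynomial in
$\lambda$ for all $a,b\in C$, and
\begin{gather}
(Da)_\lambda b=-\lambda\, a_\lambda b,\qquad
a_\lambda (Db)=(D+\lambda)\,a_\lambda b, \label{sesqui}\\
a_\lambda(b_\mu c)=(a_\lambda b)_{\lambda+\mu}c. \label{assoc}
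\end{gather}
A (left) {\em $C$-module\/} is an $H$-module $V$ with a bilinear map
$C\times V\to V[\lambda]$ satisfying the same identities. It is {\em finite\/}
if it is finitely generated over~$H$.
\end{defn}

For $H$-submodules $X\subseteq C$ and $Y\subseteq V$ put
$X\oo{\omega}Y=\sum_n X\oo{n}Y$. This operation on $H$-submodules is
associative, and powers, ideals, and nilpotent, simple, prime and semiprime
algebras are defined through it in the usual way. A module $V$ is
{\em irreducible\/} if $C\oo{\omega}V\ne0$ and $V$ has no proper non-zero
submodules. An algebra with a faithful irreducible module is {\em primitive}.
Simple algebras and primitive algebras are prime.

It follows from \eqref{sesqui} that the $H$-torsion satisfies
\begin{equation}\label{torsion}
C\oo{\omega}\tor V=0,\qquad (\tor C)\oo{\omega}V=0
\end{equation}
for every module $V$ \cite{DK}. In particular, prime algebras are torsion-free.

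For a field $F\supseteq\Bbbk$, we write $C_F$ for the conformal $F$-algebra
$F\otimes_\Bbbk C$. For an ordinary algebra $S$, the {\em current algebra\/}
$\Cur S$ is $S[D]$ with
\begin{equation}\label{cur}
a_\lambda b=a(-\lambda)\,b(D+\lambda).
\end{equation}

\subsection{Fibres}\label{subsec2.2}

For $x,y\in\Bbbk$ define the {\em fibre\/}
\[
C\fb{x,y}=C/(D-x+y)C.
\]
The images in $C\fb{x,y}$ of an element $a$ and of an $H$-submodule $X$ are
denoted by $a\fb{x,y}$ and $X\fb{x,y}$. Fibres with different pairs $(x,y)$ are
regarded as different spaces. By \eqref{sesqui}, the formula
\begin{equation}\label{fibre-prod}
a\fb{x,y}\,b\fb{y,z}=(a_{y-x}b)\fb{x,z}
=\sum_{n\ge0}\frac{(y-x)^n}{n!}\,(a\oo{n}b)\fb{x,z}
\end{equation}
defines a product $C\fb{x,y}\times C\fb{y,z}\to C\fb{x,z}$, and by
\eqref{assoc} these products are associative. In particular, $C\fb{x,x}$ is the
ordinary algebra $C/DC$ with the product induced by $\oo{0}$.

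The values of a polynomial span the same space as its coefficients. Hence each
$(a\oo{n}b)\fb{x,z}$ is a linear combination of the products
\eqref{fibre-prod} with $y\in\Bbbk$, and
\begin{equation}\label{fibre-span}
(X\oo{\omega}Y)\fb{x,z}=\sum_{y\in\Bbbk}X\fb{x,y}\,Y\fb{y,z}
\end{equation}
for all $H$-submodules $X,Y\subseteq C$.

\begin{rem}
Evaluation of $\lambda$ at points of the base field is a familiar device, see
\cite{BKL,DK,Ko4}. The arrangement of the fibres by pairs $(x,y)$ is the one
used for smash products of graded rings \cite{CM}. The next lemma is a
counterpart of the spanning set for free conformal algebras found in \cite{Ro}.
\end{rem}

Suppose $C$ is generated by a finite set $B$. Fix $\ell\ge1$ such that
$a\oo{n}b=0$ for all $a,b\in B$ and $n\ge\ell$. Let $C_n$ be the $H$-span of
the monomials of length at most $n$ in $B$, with arbitrary products and
bracketing, and let $C_0=0$. Each $C_n$ is finitely generated over $H$, and
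$C_m\oo{\omega}C_n\subseteq C_{m+n}$.

\begin{lem}\label{lem-span}
Let $\Lambda,\Lambda_1,\Lambda_2,\ldots$ be subsets of $\Bbbk$ with at least
$\ell$ elements each, and let $x,y,z\in\Bbbk$.

{\rm (i)} The space $C_n\fb{x,z}$ is spanned by the products
\begin{equation}\label{path}
b_1\fb{x,y_1}\,b_2\fb{y_1,y_2}\cdots b_m\fb{y_{m-1},z},
\qquad 1\le m\le n,\quad b_i\in B,\quad y_i\in\Lambda_i.
\end{equation}

{\rm (ii)} $C\fb{x,y}\,C\fb{y,z}\subseteq
\sum_{p\in\Lambda}C\fb{x,p}\,C\fb{p,z}$.
\end{lem}

\begin{proof}
On a fibre, $D$ acts as a scalar. So \eqref{fibre-span} and induction on the
length of a monomial show that $C_n\fb{x,z}$ is spanned by the products
\eqref{path} with arbitrary $y_i\in\Bbbk$.

By \eqref{fibre-prod}, the factor
$b_i\fb{y_{i-1},y_i}\,b_{i+1}\fb{y_i,y_{i+1}}$ is a polynomial in $y_i$ of
degree less than $\ell$, with coefficients in $C\fb{y_{i-1},y_{i+1}}$. By
Lagrange interpolation, it is a linear combination of its values at any $\ell$
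prescribed points. Applying this for $i=1,\dots,m-1$ in turn gives (i). For
(ii), expand both factors into products \eqref{path} and interpolate at the
point $y$ where they meet.
\end{proof}

\subsection{The algebra $A_\Lambda$}\label{subsec2.3}

For a finite set $\Lambda\subset\Bbbk$ with $|\Lambda|\ge\ell$ put
\[
A_\Lambda=A_\Lambda(C)=\bigoplus_{x,y\in\Lambda}C\fb{x,y}.
\]
This is an ordinary algebra under \eqref{fibre-prod} and the rule
$C\fb{x,y}\,C\fb{y',z}=0$ for $y\ne y'$. By Lemma~\ref{lem-span}(i), it is
generated by the finite set $\{b\fb{x,y}\mid b\in B,\ x,y\in\Lambda\}$. If $J$
is an ideal of $C$, then $J_\Lambda=\bigoplus_{x,y\in\Lambda}J\fb{x,y}$ is an
ideal of $A_\Lambda$.

\begin{lem}\label{lem-nilp}
If $J_\Lambda^m=0$, then $J^{3m+3}=0$.
\end{lem}

\begin{proof}
Consider a product $j_1\fb{y_0,y_1}\cdots j_{3m+2}\fb{y_{3m+1},y_{3m+2}}$ with
$j_i\in J$ and $y_i\in\Bbbk$. Apply Lemma~\ref{lem-span}(ii) to the pairs of
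factors with numbers $(1,2)$, $(4,5)$, \dots, $(3m+1,3m+2)$. This produces
points $p_0,\dots,p_m\in\Lambda$ in the middle of these pairs. The part of the
product between $p_{i-1}$ and $p_i$ contains the factor $j_{3i}$, so it lies in
$J\fb{p_{i-1},p_i}$. Thus the product belongs to a sum of spaces
\[
C\fb{y_0,p_0}\,J\fb{p_0,p_1}\cdots J\fb{p_{m-1},p_m}\,C\fb{p_m,y_{3m+2}}=0.
\]
By \eqref{fibre-span}, every $u\in J^{3m+2}$ vanishes in all fibres, that is,
$u\in(D+\alpha)C$ for all $\alpha\in\Bbbk$. By \eqref{sesqui}, for $c\in C$ the
polynomial $u_\lambda c$ vanishes at every $\lambda=\alpha$. Hence
$J^{3m+2}\oo{\omega}C=0$.
\end{proof}

\begin{lem}\label{lem-PI}
The algebra $A_\Lambda$ is PI if and only if $C/DC$ is PI.
\end{lem}

\begin{proof}
Let $\Lambda=\{x_1,\dots,x_r\}$. Give $C\fb{x_i,x_j}$ the degree
$j-i\in\mathbb Z/r\mathbb Z$. This is a grading of $A_\Lambda$ whose neutral
component is a direct sum of $r$ copies of $C/DC$. By \cite{BC}, an algebra
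graded by a finite group is PI if its neutral component is PI. The converse is
obvious.
\end{proof}

\subsection{Results on ordinary algebras}\label{subsec2.4}

We will use the following classical theorems. For (F1)--(F3) see
\cite{Br,Rw}.

\begin{itemize}
\item[(F1)] (Razmyslov--Kemer--Braun, Amitsur--Procesi.) The Jacobson radical
of a finitely generated PI algebra over $\Bbbk$ is nilpotent and is an
intersection of finitely many prime ideals. Every primitive quotient of such an
algebra is isomorphic to some $M_r(\Bbbk)$.

\item[(F2)] (Posner--Rowen.) Every non-zero ideal of a prime PI algebra $R$ has
non-zero intersection with the center $Z$ of $R$. The central localization of
$R$ is a finite-dimensional central simple algebra over the field of fractions
of~$Z$.

\item[(F3)] (Formanek, Razmyslov.) For each $N$ there is a multilinear
polynomial with integer coefficients whose values on $M_N(F)$, where $F$ is any
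field of characteristic zero, are scalar and not all zero.

\item[(F4)] (\cite{SSW,SW}.) A finitely generated algebra of $\GKdim\le1$ is
PI. If it is also prime and unital, then it is a finite module over its center,
and the center is a finitely generated algebra.

\item[(F5)] (Bergman \cite{Be}; see \cite[Chapter~2]{KL} and \cite{BB}.) Let
$L$ be a set of words in a finite alphabet which is closed under taking
subwords, and let $p(n)$ be the number of words of length $n$ in $L$. If
$p(n)\le n$ for some $n\ge1$, then the function $p$ is bounded.
\end{itemize}

\section{A gap in the growth of conformal algebras}\label{sec3}

We keep the notation $C$, $B$, $\ell$, $C_n$ of Section~\ref{subsec2.2}.

\begin{defn}[\cite{Re1}]
The {\em growth function\/} of $C$ with respect to $B$ is $d_n=\rank_H C_n$,
and $\GKdim C=\limsup_{n\to\infty}\log_n\max(d_n,1)$. This number does not
depend on~$B$. For an arbitrary conformal algebra, $\GKdim$ is the supremum
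over the finitely generated subalgebras.
\end{defn}

Bergman's argument counts the words that are not linear combinations of smaller
words, and it rests on the fact that their subwords have the same property. In
a conformal algebra the relevant relations have coefficients in $\Bbbk(D)$, so
they cannot simply be multiplied by generators. We avoid this difficulty by
passing to fibres at independent generic points.

\begin{prop}\label{prop-words}
There is a set $L$ of words in a finite alphabet, closed under taking non-empty
subwords, which contains exactly $d_{n+1}-d_n$ words of length $n$ for every
$n\ge1$. If $d_1=0$, then $d_n=0$ for all~$n$.
\end{prop}

\begin{proof}
Let $F$ be the field of rational functions over $\Bbbk$ in the variables
$p_{i,s}$, where $i\ge0$ and $1\le s\le\ell$. In this proof all fibres are
those of $C_F$, and $C_n\fb{x,y}$ stands for the $F$-span of the image of
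$C_n$. We need two observations.

First, $C_F\fb{x,y}=F\otimes_HC$, where $D$ acts on $F$ as $x-y$. If $x-y$ is
transcendental over $\Bbbk$, then $F$ is flat over $H$, and therefore
\begin{equation}\label{generic}
\dim_F C_n\fb{x,y}=d_n.
\end{equation}

Second, an automorphism $\sigma$ of $F$ over $\Bbbk$ induces
$\sigma$-semilinear bijections
$C_F\fb{x,y}\to C_F\fb{\sigma x,\sigma y}$. They send $a\fb{x,y}$ to
$a\fb{\sigma x,\sigma y}$ for $a\in C$, and they preserve the products
\eqref{fibre-prod}.

A {\em string of length\/} $n$ is a sequence
$w=b_1s_1b_2\dots s_{n-1}b_n$ with $b_j\in B$ and $1\le s_j\le\ell$. Fix a
linear order on $B$, and order the strings of each length lexicographically.
For $i\ge0$ and $x,y\in F$ put
\[
w^{[i]}\fb{x,y}=b_1\fb{x,p_{i+1,s_1}}\,b_2\fb{p_{i+1,s_1},p_{i+2,s_2}}\cdots
b_n\fb{p_{i+n-1,s_{n-1}},y}.
\]
Call $w$ {\em reducible\/} if, for $x=p_{i,s}$ and $y=p_{i+n,t}$,
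\begin{equation}\label{reducible}
w^{[i]}\fb{x,y}\in C_{n-1}\fb{x,y}+\sum_{v<w}F\,v^{[i]}\fb{x,y},
\end{equation}
where $v$ ranges over strings of length $n$. Otherwise call $w$ {\em normal}.

This definition does not depend on the triple $(i,s,t)$. Indeed, given another
triple $(i',s',t')$, there is a permutation of the variables with
\[
p_{i,s}\mapsto p_{i',s'},\qquad p_{i+n,t}\mapsto p_{i'+n,t'},\qquad
p_{i+j,r}\mapsto p_{i'+j,r}\quad (0<j<n,\ 1\le r\le \ell).
\]
The corresponding automorphism of $F$ transforms one version of
\eqref{reducible} into the other.

Apply Lemma~\ref{lem-span}(i) with
$\Lambda_j=\{p_{i+j,1},\dots,p_{i+j,\ell}\}$. It shows that the elements
$w^{[i]}\fb{x,y}$, for all strings $w$ of length $n$, span $C_n\fb{x,y}$ modulo
$C_{n-1}\fb{x,y}$. Hence the normal strings give a basis of the quotient. By
\eqref{generic}, there are exactly $d_n-d_{n-1}$ normal strings of length~$n$.

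Now let $u=u_1\,s\,w\,t\,u_2$ be a string of length $m$, where $u_1$ and $w$
are strings of lengths $i$ and $n$. Then
\[
u^{[0]}\fb{p_{0,1},p_{m,1}}
=u_1^{[0]}\fb{p_{0,1},p_{i,s}}\cdot w^{[i]}\fb{p_{i,s},p_{i+n,t}}\cdot
u_2^{[i+n]}\fb{p_{i+n,t},p_{m,1}}.
\]
Suppose $w$ is reducible, and substitute \eqref{reducible} for the middle
factor. The result is an element of $C_{m-1}\fb{p_{0,1},p_{m,1}}$ plus a
combination of the values of the strings $u_1\,s\,v\,t\,u_2<u$. So $u$ is
reducible. The same argument applies if $u$ begins with $w$ (take $i=0$, $s=1$)
or ends with $w$ (take $t=1$). Thus every substring of a normal string is
normal. In particular, if $d_1=0$, then there are no normal strings at all.

Finally, encode a string of length $n+1\ge2$ by the word
\[
(b_1,s_1,b_2)(b_2,s_2,b_3)\dots(b_n,s_n,b_{n+1})
\]
of length $n$ in the alphabet $B\times\{1,\dots,\ell\}\times B$. The encoding
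is injective, and the non-empty subwords of a code are codes of substrings. Let
$L$ be the set of codes of normal strings.
\end{proof}

\begin{thm}\label{thm-gap}
For a finitely generated conformal algebra, either $d_n-d_{n-1}\ge n$ for all
$n\ge1$, or the sequence $d_n-d_{n-1}$ is bounded. In particular, if
$d_n<n(n+1)/2$ for some $n$, then $d_n=O(n)$.
\end{thm}

\begin{proof}
Suppose $d_m-d_{m-1}\le m-1$ for some $m$. If $m=1$, then all $d_n$ are zero.
If $m>1$, then the set $L$ of Proposition~\ref{prop-words} has at most $m-1$
words of length $m-1$, and (F5) applies. The last claim follows because the
first alternative gives $d_n\ge1+2+\dots+n$ for all $n$.
\end{proof}

\begin{cor}\label{cor-gap}
No associative conformal algebra has Gel'fand--Kirillov dimension strictly
between one and two. \qed
\end{cor}

\begin{exmp}\label{exmp-sharp}
Let $W$ be the Weyl algebra with generators $u,v$ and relation $uv-vu=1$, and
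let $W_j$ be the span of the monomials of degree at most $j$. The derivation
$\delta=\ad(u^2/2)$ satisfies $\delta(u)=0$ and $\delta(v)=u$. It is locally
nilpotent and preserves each $W_j$. The formula
$a_\lambda b=a\,e^{\lambda\delta}(b)$, $a,b\in W$, extended by \eqref{sesqui},
makes $H\otimes W$ a conformal algebra (a differential algebra in the sense of
\cite{Re1}). Consider its subalgebra $C=H\otimes vW$.

A conformal monomial of length $n$ in $v$ lies in $vW_{n-1}$. Conversely,
$a\oo{0}v=av$ and $a\oo{1}v=au$ for $a\in vW$. Hence $C$ is generated by
$B=\{v\}$, and $C_n=H\otimes vW_{n-1}$. Therefore
\[
d_n=\dim W_{n-1}=\frac{n(n+1)}2\qquad\text{for all } n\ge1.
\]

The algebra $C$ is simple. Indeed, let an ideal $I$ contain
$a=\sum_{i=0}^mD^i\otimes a_i$ with $a_m\ne0$. The leading coefficient of
$a_\lambda v=\sum_i(-\lambda)^ia_i(v+\lambda u)$ is $\pm a_mu\ne0$, so
$I_0=I\cap vW\ne0$. We have $I_0v+I_0u\subseteq I_0$ and
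$vW\cdot I_0\subseteq I_0$. Since $W$ is simple, $I_0\supseteq v\,WI_0W=vW$.
Thus $I=C$.
\end{exmp}

\begin{lem}\label{lem-growth}
If $C$ is finitely generated and torsion-free, then
$\GKdim A_\Lambda\le\GKdim C$. If, in addition, $\GKdim C\le1$, then $C/DC$ is
a PI algebra.
\end{lem}

\begin{proof}
The $H$-module $C_n$ is free of rank $d_n$, so $\dim C_n\fb{x,y}\le d_n$ for
all $x,y\in\Bbbk$. Hence the products of at most $n$ generators $b\fb{x,y}$ of
$A_\Lambda$ span a space of dimension at most $|\Lambda|^2d_n$. The second
claim follows from (F4) and Lemma~\ref{lem-PI}.
\end{proof}

\section{The algebras $\Cend_{N,Q}$ and polynomial identities}\label{sec4}

Let $F\supseteq\Bbbk$ be an algebraically closed field. The conformal
$F$-algebra $\Cend_N(F)$ is $M_N(F[D,t])$ with the product
\begin{equation}\label{cend}
a_\lambda b=a(-\lambda,t)\,b(D+\lambda,t+\lambda).
\end{equation}
It has the subalgebras
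\begin{equation}\label{list}
\Cur_N(F)=M_N(F[D]),\qquad \Cend_{N,Q}(F)=M_N(F[D,t])\,Q(t-D),
\end{equation}
where $Q\in M_N(F[t])$. We always assume $\det Q\ne0$, and we omit $F$ from the
notation when $F=\Bbbk$. The algebras \eqref{list} are simple and finitely
generated over $F$, of $\GKdim$ 0 and 1 respectively \cite{BKL,K2,Ko1}. The
following conformal version of Burnside's theorem was conjectured by Kac and
proved by Kolesnikov.

\begin{thm}[\cite{Ko2}]\label{thm-Burnside}
An associative conformal algebra over $F$ with a finite faithful irreducible
module is isomorphic to one of the algebras \eqref{list}. \qed
\end{thm}

To apply it, we convert matrix representations of $A_\Lambda$ into finite
modules. In the next two statements $C$ is a finitely generated conformal
algebra over $\Bbbk$, and $A=A_\Lambda(C)$ for a fixed finite set
$\Lambda\subset\Bbbk$ with $|\Lambda|\ge\ell$.

\begin{prop}\label{prop-module}
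Let $\rho:A\to M_r(F)$ be a homomorphism of $\Bbbk$-algebras. Then there is a
finite torsion-free $C_F$-module $V$ whose annihilator $J$ in $C$ satisfies
$AJ_\Lambda A\subseteq\Ker\rho$.
\end{prop}

\begin{proof}
Extend $\rho$ by linearity to $A_\Lambda(C_F)=F\otimes A$. For $z\in\Lambda$
let $I_z$ be the set of all $c\in C_F$ such that
\begin{equation}\label{Iz}
\rho\bigl(a\fb{x,y}\,c\fb{y,z}\bigr)=0
\qquad\text{for all } a\in C_F,\ x\in\Lambda,\ y\in F.
\end{equation}
The product in \eqref{Iz} lies in $C_F\fb{x,z}\subseteq A_\Lambda(C_F)$ even if
$y\notin\Lambda$.

The set $I_z$ is a left ideal of $C_F$. Indeed,
$(Dc)\fb{y,z}=(y-z)\,c\fb{y,z}$. Moreover, $(a'\oo{n}c)\fb{y,z}$ is a linear
combination of products $a'\fb{y,y'}\,c\fb{y',z}$, and
$a\fb{x,y}\,a'\fb{y,y'}\in C_F\fb{x,y'}$.

By Lemma~\ref{lem-span}(i), the space $C_F\fb{x,y}$ is spanned by the elements
$b\fb{x,y}$ and $g\cdot b\fb{x',y}$, where $b\in B$, $x'\in\Lambda$ and
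$g\in C_F\fb{x,x'}$. Since $\rho$ is multiplicative, it suffices to check
\eqref{Iz} for $a\in B$. In other words, $I_z$ is the common kernel of the
finitely many maps
\[
\varphi_{b,x}:C_F\to M_r(F[y]),\qquad
\varphi_{b,x}(c)=\sum_{n\ge0}\frac{(y-x)^n}{n!}\,
\rho\bigl((b\oo{n}c)\fb{x,z}\bigr),
\]
where $b\in B$, $x\in\Lambda$, and $y$ is now a variable. These maps satisfy
$\varphi_{b,x}(Dc)=(y-z)\varphi_{b,x}(c)$. So $C_F/I_z$ embeds into a free
$F[D]$-module of finite rank, and is therefore finite and torsion-free.

Put $V=\bigoplus_{z\in\Lambda}C_F/I_z$. If $j\in C$ annihilates $V$, then
$j_{y'-y}c\in I_z$ for all $c\in C$ and $y,y',z\in\Lambda$. By \eqref{Iz},
\[
\rho\bigl(a\fb{x,y}\,j\fb{y,y'}\,c\fb{y',z}\bigr)=0
\]
for all $a\in C$ and $x\in\Lambda$. This is the required inclusion.
\end{proof}

The next lemma is a filtration argument of the kind used in the structure
theory of~\cite{Ko2}.

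\begin{lem}\label{lem-series}
Let $V$ be a finite torsion-free $C_F$-module with annihilator $J$ in $C$. Then
there are surjective homomorphisms $\pi_i:C_F\to E_i$, $i=1,\dots,m$, $m\ge0$,
onto algebras of the form \eqref{list}, such that the ideals
$P_i=C\cap\Ker\pi_i$ are prime and a power of $P_1\cap\dots\cap P_m$ lies
in~$J$. (For $m=0$ the intersection is $C$.)
\end{lem}

\begin{proof}
Choose a chain of submodules $0=V_0\subset\dots\subset V_s=V$ with non-zero
torsion-free factors and with $s\le\rank V$ as large as possible. Let $U$ be a
factor such that $U_0=C_F\oo{\omega}U\ne0$.

Let $U'$ be a non-zero submodule of $U$. By \eqref{torsion}, the preimage of
$\tor(U/U')$ in $U$ is a submodule, and by the maximality of $s$ it equals $U$.
So $U/U'$ is a torsion module, and $U_0\subseteq U'$ by \eqref{torsion}.

In particular, $f(D)U\subseteq U_0$ for some non-zero polynomial $f$. If $a$
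annihilates $U_0$, then $f(D+\lambda)\,a_\lambda u=0$ for all $u\in U$, so $a$
annihilates $U$. Thus $U_0$ is a finite irreducible module with the same
annihilator as $U$. By Theorem~\ref{thm-Burnside}, the quotient of $C_F$ by
this annihilator has the form \eqref{list}.

Let the $\pi_i$ be the quotient maps obtained in this way. The ideal
$P=\bigcap_iP_i$ annihilates all factors of the chain, so $P^{s+1}\subseteq J$.
The $F$-span of $\pi_i(C)$ is the simple algebra $E_i$. Hence every non-zero
ideal of $\pi_i(C)$ spans $E_i$ over $F$, and the product of two such ideals is
non-zero. So $P_i$ is prime.
\end{proof}

We obtain conformal analogues of the theorems of Razmyslov--Kemer--Braun,
Posner, and Kaplansky.

\begin{thm}\label{thm-PI}
Let $C$ be a finitely generated conformal algebra such that $C/DC$ is PI.

{\rm (i)} There are finitely many prime ideals of $C$ whose intersection is
nilpotent.

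{\rm (ii)} If $C$ is prime, then there is an algebraically closed field
$F\supseteq\Bbbk$ such that $C$ embeds, as a conformal $\Bbbk$-algebra, into an
algebra $E$ of the form \eqref{list} with $FC=E$.

{\rm (iii)} If $C$ is simple, then $C\simeq\Cur_N$ or $C\simeq\Cend_{N,Q}$.
\end{thm}

\begin{proof}
The algebra $A=A_\Lambda(C)$ is finitely generated, and it is PI by
Lemma~\ref{lem-PI}. By (F1) and (F2), its quotient by a nilpotent ideal embeds
into a finite direct sum of matrix algebras over extensions of $\Bbbk$. So
there are an algebraically closed field $F$ and a homomorphism
$\rho:A\to M_r(F)$ with nilpotent kernel.

Take $V$ and $J$ from Proposition~\ref{prop-module}. Then
$J_\Lambda^3\subseteq\Ker\rho$, so $J$ is nilpotent by Lemma~\ref{lem-nilp}.
Now Lemma~\ref{lem-series} gives (i). If $C$ is prime, then the nilpotent ideal
$\bigcap_iP_i$ is zero. Hence some $P_i$ is zero, and $\pi_i$ is the embedding
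required in (ii).

Let $C$ be simple. It is not nilpotent, so neither is $A$, by
Lemma~\ref{lem-nilp}. By (F1), there is a surjective homomorphism
$\rho:A\to M_r(\Bbbk)$ with $r\ge1$. Apply Proposition~\ref{prop-module} to it
with $F=\Bbbk$. Since $\rho(A^3)\ne0$, we have $J\ne C$, so $J=0$. As above,
Lemma~\ref{lem-series} gives a map $\pi_i$ with $P_i=0$. This time $C_F=C$, so
$\pi_i$ is an isomorphism.
\end{proof}

\section{Structure theorem}\label{sec5}

We can now state the main result in full.

\begin{thm}\label{thm-main}
Let $C$ be an associative conformal algebra with a finite generating set such
that
\begin{equation}\label{bound}
d_n<\frac{n(n+1)}2\quad\text{for at least one } n\ge1.
\end{equation}
(This holds whenever $C$ is finitely generated and $\GKdim C<2$.) Then
$d_n=O(n)$, and the following statements hold.

{\rm (i)} If $C$ is simple or primitive, then $C\simeq\Cur_N$ or
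$C\simeq\Cend_{N,Q}$, where $N\ge1$ and $\det Q\ne0$.

{\rm (ii)} If $C$ is prime and not simple, then, up to isomorphism,
\begin{equation}\label{sandwich}
\Cur J\subseteq C\subseteq\Cur S,
\end{equation}
where $S$ is a finitely generated prime algebra with $\GKdim S=1$, and $J$ is a
non-zero ideal of $S$, necessarily of finite codimension. Conversely, every
subalgebra \eqref{sandwich} is finitely generated, prime, not simple, and of
$\GKdim$~1.

{\rm (iii)} In general, $C$ has a largest nilpotent ideal $\mathfrak N$, and
\[
C/\mathfrak N\simeq E_1\oplus\dots\oplus E_p\oplus C',\qquad
\bigoplus_{i=1}^q\Cur J_i\subseteq C'\subseteq\bigoplus_{i=1}^q\Cur S_i,
\]
where $p,q\ge0$, the algebras $E_i$ are as in {\rm (i)}, and the pairs
$J_i\subseteq S_i$ are as in {\rm (ii)}.
\end{thm}

By Example~\ref{exmp-sharp}, both the linear bound and statement (i) become
false if the inequality in \eqref{bound} is not strict.
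Theorem~\ref{thm-main} extends the following two results.

\begin{thm}[\cite{Ko1}]\label{thm-Ko}
Every simple finitely generated associative conformal algebra of $\GKdim$~1 is
isomorphic to some $\Cend_{N,Q}$.
\end{thm}

\begin{thm}[\cite{Re2}]\label{thm-Re}
Let $C$ be a finitely generated unital associative conformal algebra of
$\GKdim$~1. If $C$ is prime, then it is either $\Cend_N$ or a subalgebra of the
current algebra over a finitely generated prime algebra. If $C$ is semiprime,
then it embeds into a direct sum of $\Cend_N$ and the current algebra over a
semiprime algebra of at most linear growth.
\end{thm}

Besides dispensing with the unit, Theorem~\ref{thm-main} adds to
Theorem~\ref{thm-Re} the lower inclusion in \eqref{sandwich}, which turns an
embedding theorem into a characterization.

The plan of the proof is as follows. By Section~\ref{sec3}, the growth of $C$
is at most linear, so Theorem~\ref{thm-PI} applies. A prime algebra $C$
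therefore spans $\Cend_{N,Q}(F)$ or $\Cur_N(F)$ over some field $F$. In the
first case, the variable $t$ uses up the only transcendence degree that linear
growth allows, and $C$ turns out to be simple. In the second case, a central
polynomial produces the ideal~$J$.

\begin{prop}\label{prop-cend}
Let $C$ be a finitely generated $\Bbbk$-subalgebra of $E=\Cend_{N,Q}(F)$ such
that $FC=E$ and $\GKdim C\le1$. Then $C$ is simple.
\end{prop}

\begin{proof}
For $x,y\in\Bbbk$ define
\[
\varepsilon:C\fb{x,y}\to M_N(F[t]),\qquad
\varepsilon(a\fb{x,y})=a(x-y,\,t+x).
\]
By \eqref{fibre-prod} and \eqref{cend}, these maps take products of fibres to
matrix products. Since $FC=E$, the $F$-span of $\varepsilon(C\fb{x,y})$ is
$M_N(F[t])\,Q(t+y)$. As $\det Q\ne0$, we get
\begin{equation}\label{full}
F(t)\cdot\varepsilon(C\fb{x,y})=M_N(F(t)).
\end{equation}
Let $T\subseteq F[t]$ be the unital $\Bbbk$-algebra generated by the traces
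\[
\tr\varepsilon(a\fb{x,x})=\tr a(0,t+x),\qquad a\in C,\ x\in\Bbbk.
\]

We first show that $\trdeg_\Bbbk T\le1$. For a finite set
$\Lambda\subset\Bbbk$ with $|\Lambda|\ge\ell$, the maps $\varepsilon$ form a
homomorphism of $A_\Lambda$ into the algebra of block matrices $M_r(F(t))$,
$r=N|\Lambda|$. By \eqref{full}, its image $R$ spans $M_r(F(t))$ over $F(t)$.
Hence $R$ is a prime PI algebra, and its center consists of scalar matrices.
Let $K\subseteq F(t)$ be the field of fractions of this center. By
Lemma~\ref{lem-growth}, $\trdeg_\Bbbk K\le\GKdim R\le1$.

By (F2), the algebra $KR$ is central simple over $K$. So the surjection
$F(t)\otimes_KKR\to M_r(F(t))$ is an isomorphism. Consequently the matrix trace
restricts to the reduced trace of $KR$, which takes values in $K$. Thus $K$
contains all generators of $T$ with $x\in\Lambda$. Since $\Lambda$ can be taken
arbitrarily large, $\trdeg_\Bbbk T\le1$.

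Next we determine $T$, by an argument similar to the one used in \cite{Re2} for
locally nilpotent derivations. The algebra $T$ is stable under all shifts
$t\mapsto t+\alpha$, $\alpha\in\Bbbk$, and hence under $d/dt$. The $F$-span of
$T$ contains $\tr\bigl(M_N(F[t])Q(t)\bigr)$, which is a non-zero ideal of
$F[t]$. So $T$ contains a non-constant polynomial. Differentiating, we find
$\alpha t+\beta\in T$ with $\alpha,\beta\in F$, $\alpha\ne0$, and then also
$\alpha\in T$.

The element $\alpha t+\beta$ is transcendental over $F$, and
$\trdeg_\Bbbk T\le1$. So every element of $T\cap F$ is algebraic over $\Bbbk$,
that is, $T\cap F=\Bbbk$. In particular, $s=t+\beta/\alpha\in T$. The leading
coefficient of any polynomial in $T$ lies in $T\cap F=\Bbbk$, as one sees by
differentiating. Induction on the degree gives $T=\Bbbk[s]$.

Now suppose $\sum_i\gamma_ia_i=0$, where $a_i\in C$ and the $\gamma_i\in F$ are
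linearly independent over $\Bbbk$. Then the $\gamma_i$ are linearly independent
over $\Bbbk[s]$ in $F[t]=F[s]$. For $c\in C$ and $y\in\Bbbk$ put
\[
\tau_i=\tr\bigl(\varepsilon(a_i\fb{0,y})\,\varepsilon(c\fb{y,0})\bigr).
\]
This is the trace of an element of $\varepsilon(C\fb{0,0})$, so
$\tau_i\in T=\Bbbk[s]$. Since $\sum_i\gamma_i\tau_i=0$, all $\tau_i$ vanish. By
\eqref{full} and the non-degeneracy of the trace form, $a_i(-y,t)=0$ for all
$y\in\Bbbk$. Hence $a_i=0$.

We have shown that the natural surjection $C_F\to E$ is an isomorphism. Since
$E$ is simple, so is~$C$.
\end{proof}

\begin{prop}\label{prop-cur}
Let $C$ be a finitely generated $\Bbbk$-subalgebra of $\Cur_N(F)$ such that
$FC=\Cur_N(F)$ and $\GKdim C\le1$. Then either $C$ is isomorphic to the current
algebra over a full matrix algebra over $\Bbbk$, or $C$ has the form
\eqref{sandwich}.
\end{prop}

\begin{proof}
Let $S\subseteq M_N(F)$ be the $\Bbbk$-span of the coefficients of all
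$a\in C$. Equivalently, $S$ is spanned by the values $a(x)$, $x\in\Bbbk$. By
\eqref{cur}, $a(x)b(y)=(a_{-x}b)(x+y)$, so $S$ is an algebra, and
$C\subseteq\Cur S$.

Let $U$ be the span of the coefficients of the elements of $B$. The current
algebra over the subalgebra generated by $U$ contains $B$, and hence $C$. So
the finite-dimensional space $U$ generates $S$. Since $FS=M_N(F)$, the algebra
$S$ is prime.

For $a,c\in C$ the matrix products
\[
a(0)\,c=a\oo{0}c,\qquad c\,a(0)=\sum_{n\ge0}\frac{(-D)^n}{n!}\,(c\oo{n}a)
\]
belong to $C$. Let $g(X_1,\dots,X_m)$ be a polynomial as in (F3). The matrices
$a(0)$, $a\in C$, span $M_N(F)$ over $F$. So there are $a_1,\dots,a_m\in C$
with $g(a_1(0),\dots,a_m(0))\ne0$. Then
\[
f=g\bigl(a_1,a_2(0),\dots,a_m(0)\bigr)
\]
is a non-zero element of $C$, and all its coefficients are scalar matrices.

Let $\gamma$ be the leading coefficient of $f$. The leading coefficient of
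$f_\lambda f=f(-\lambda)f(D+\lambda)$ with respect to $\lambda$ is
$\pm\gamma^2$. Hence the non-zero scalar matrix $z=\gamma^2$ lies in $C$, and
also in $S$. For every $a\in C$ we have $a_\lambda z=z\,a(-\lambda)$, so
$zS\subseteq C$. Thus $J=zS$ is a non-zero ideal of $S$ with
$\Cur J\subseteq C$.

Put $U'=\Bbbk\cdot1+U$ and choose $e$ such that $zU'\subseteq C_e$. On constant
matrices, $\oo{0}$ is the matrix product, so $z^nU'^{\,n}\subseteq C_{en}$.
Constant matrices that are linearly independent over $\Bbbk$ are linearly
independent over $H$. Therefore $\dim U'^{\,n}\le d_{en}$, and $\GKdim S\le1$.

If $S$ is infinite-dimensional, then $\GKdim S=1$, and we have
\eqref{sandwich}. Otherwise the prime algebra $S$ is a full matrix algebra over
$\Bbbk$. In that case $J=S$ and $C=\Cur S$.
\end{proof}

\begin{lem}\label{lem-sandwich}
Let $S$ be a finitely generated prime algebra of $\GKdim$~1, let $J\ne0$ be an
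ideal of $S$, and let $C$ be a conformal subalgebra satisfying
\eqref{sandwich}. Then

{\rm (i)} $\dim S/J<\infty$, the algebra $C$ is finitely generated, and
$\GKdim C=1$;

{\rm (ii)} every non-zero ideal of $C$ contains $\Cur J'$ for a non-zero ideal
$J'$ of $S$, and in particular $C$ is prime;

{\rm (iii)} $C$ is neither simple nor primitive.
\end{lem}

\begin{proof}
By (F4) and (F2), $S$ has a simple central localization. Inside it,
$S^1=\Bbbk\cdot1+S$ is a finitely generated prime algebra of $\GKdim$~1. By
(F4) and Noether normalization, $S^1$ is a finite module over a central
polynomial subalgebra $\Bbbk[u]$. The ideal $J$ meets the center of $S^1$,
which is a domain integral over $\Bbbk[u]$. Hence $J$ contains a non-constant
polynomial $z\in\Bbbk[u]$. Then $S^1$ and $S$ are finite $\Bbbk[z]$-modules.

(i) Since $zS\subseteq J$, we have $\dim S/J<\infty$. For $a\in C$ we have
$za=z\oo{0}a\in C$. So $C$ is a submodule of the finite $\Bbbk[z,D]$-module
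$\Cur S$, and it is generated over $\Bbbk[z,D]$ by finitely many elements
$a_1,\dots,a_m$. Together with $z$, they generate $C$ as a conformal algebra.
If $U\subset S$ is the span of the coefficients of these generators, then
\[
z,z^2,\dots,z^n\in C_n\subseteq H\otimes(U+U^2+\dots+U^n).
\]
Hence $\GKdim C=1$.

(ii) Let $a$ be an element of an ideal $I$ of $C$, and let $c\ne0$ be a
coefficient of $a$. Since $a_\lambda j=a(-\lambda)j$ for $j\in J$, we have
$cJ\subseteq I$. So $J'=JcJ\subseteq I$. The ideal $J'$ is non-zero because $S$
is prime. For the same reason, the product of two such ideals is non-zero.

(iii) The central element $z$ is not a zero divisor. It is not invertible in
$S^1$, because $S^1$ is finite over $\Bbbk[z]$. So $z\notin z^2S$, and
$\Cur(z^2S)$ is a proper non-zero ideal of~$C$.

Let $V$ be an irreducible $C$-module, and define $\zeta(v)=z\oo{0}v$ for
$v\in V$. The operator $\zeta$ commutes with $D$. For
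$a=\sum_iD^ic_i\in C$, where $c_i\in S$, the elements $zc_i$ belong to $C$, and
\eqref{assoc} gives
\[
a_\lambda(\zeta v)=(a_\lambda z)_\lambda v
=\sum_i(-\lambda)^i(zc_i)_\lambda v=(za)_\lambda v=\zeta(a_\lambda v).
\]
So $\zeta$ is an endomorphism of the module $V$.

Choose $v\in V$ with $C\oo{\omega}Hv\ne0$. Then $V=C\oo{\omega}Hv$, so $V$ is
generated over $\Bbbk[\zeta,D]$ by the finitely many non-zero elements
$a_i\oo{n}v$. Hence $(\zeta-\beta)V+(D-\gamma)V\ne V$ for some
$\beta,\gamma\in\Bbbk$. The submodule $(\zeta-\beta)V$ is proper, so it is
zero. Then the non-zero element $z^2-\beta z$ of $C$ annihilates $V$, and $V$
is not faithful.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By Theorem~\ref{thm-gap}, $d_n=O(n)$. In particular, all quotients of $C$ have
$\GKdim\le1$.

Suppose $C$ is prime. Then it is torsion-free, and $C/DC$ is PI by
Lemma~\ref{lem-growth}. By Theorem~\ref{thm-PI}(ii), either
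Proposition~\ref{prop-cend} or Proposition~\ref{prop-cur} applies. So $C$ is
simple or has the form \eqref{sandwich}. In the first case, $C\simeq\Cur_N$ or
$C\simeq\Cend_{N,Q}$ by Theorem~\ref{thm-PI}(iii). In the second case, $C$ is
neither simple nor primitive, by Lemma~\ref{lem-sandwich}. This proves (i) and
the first part of (ii). The converse in (ii) is contained in
Lemma~\ref{lem-sandwich}.

For (iii), apply Lemma~\ref{lem-growth} and Theorem~\ref{thm-PI}(i) to
$C/\tor C$. In view of \eqref{torsion}, we obtain prime ideals $P_1,\dots,P_m$
of $C$ whose intersection $\mathfrak N$ is nilpotent. A nilpotent ideal lies in
every prime ideal, so $\mathfrak N$ is the largest nilpotent ideal. After
removing redundant ideals from the list, we may assume that
$K_i=\bigcap_{j\ne i}P_j\not\subseteq P_i$ for every~$i$.

Consider the embedding
\[
C/\mathfrak N\subseteq C/P_1\oplus\dots\oplus C/P_m.
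\]
The image of $K_i$ is a non-zero ideal of the $i$-th summand. If $C/P_i$ is
simple, then this image is the whole summand, which therefore splits off from
$C/\mathfrak N$. Otherwise $C/P_i\subseteq\Cur S_i$ is as in (ii), and by
Lemma~\ref{lem-sandwich}(ii) the image of $K_i$ contains $\Cur J_i$ for a
non-zero ideal $J_i$ of $S_i$. It remains to let $C'$ be the intersection of
$C/\mathfrak N$ with the sum of the non-simple summands.
\end{proof}

Retakh \cite{Re2} asked when a conformal algebra embeds into a unital one, and
how small the growth of the latter can be. Since
$\Cend_{N,Q}\subseteq\Cend_N$ and $\Cur S\subseteq\Cur S^1$,
Theorem~\ref{thm-main}(iii) gives the following partial answer.

\begin{cor}\label{cor-unit}
A finitely generated semiprime associative conformal algebra of $\GKdim<2$
embeds into a finitely generated unital conformal algebra of $\GKdim\le1$.
\qed
\end{cor}

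The example in \cite{Ko3} shows that semiprimeness cannot be dropped here.

The algebras \eqref{sandwich} are the preimages in $\Cur S$ of the subalgebras
of the finite conformal algebra $\Cur(S/J)$. They need not be current algebras,
even when they are unital \cite[Section~3]{Re2}. The isomorphisms among the
algebras $\Cend_{N,Q}$ are determined in \cite{BKL}. Together with that result,
Theorem~\ref{thm-main}(i) classifies the simple and the primitive algebras
satisfying \eqref{bound} up to isomorphism.

\end{document}
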